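\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[hidelinks]{hyperref}

\title{A Short Proof of the Classification of Tilings of the Sphere by Congruent Quadrilaterals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\eps}{\varepsilon}
\newcommand{\sq}{\square}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theorem*}{Theorem}
\numberwithin{equation}{section}

\begin{document}
\maketitle

\begin{abstract}
We give a short and complete proof of the classification of edge-to-edge tilings of the sphere by congruent quadrilaterals. The main step is an inequality: in a convex non-symmetric quadrilateral with exactly three equal sides, the largest and smallest angles together exceed the other two. This reduces the search for the sporadic tilings to five cases, each of which can be checked by hand.
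\end{abstract}

\tableofcontents

\section{Introduction}

The question of which polygons tile the sphere by congruent copies goes back to Sommerville \cite{so}. For edge-to-edge tilings, Ueno and Agaoka settled the triangles \cite{ua} and began the study of quadrilaterals \cite{ua2}. The quadrilateral problem was solved by Cheung, Luk and Yan \cite{cly}, and independently by Liao, Qian, Wang and Xu \cite{lqwx1,lw,lqwx2}. We give a much shorter proof of their result, in the notation of \cite{cly}.

\begin{theorem*}
The complete list of edge-to-edge tilings of the sphere by congruent quadrilaterals consists of three groups.
\begin{enumerate}
\item Platonic type: $P_6$, $Q_\sq P_4$, $Q_\sq P_6$, $Q_\sq P_{12}$, $C_\sq P_{12}$, $FQ_\sq P_6$, $FQ_\sq P_8$.
\item Earth map type: $E_\sq1$, $FE_\sq1$, $RE_\sq1$, $E_\sq2$, $F_1E_\sq2$, $F_2E_\sq2$.
\item Sporadic: $S_{12\sq}1$, $S_{16\sq}1$, $S_{16\sq}2$, $S_{16\sq}3$, $FS_{16\sq}3$, $S_{16\sq}4$, $S_{36\sq}5$, $S_{36\sq}6$.
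\end{enumerate}
\end{theorem*}

As in \cite{cly}, every vertex has degree at least $3$, the tile need not be convex, and $P_6$, $Q_\sq P_6$, $E_\sq1$ include their deformations. Tiles are simple polygons, which is no restriction \cite[Lemma 1]{gsy}.

The hard case is the tile with exactly three equal sides. Its angles satisfy a trigonometric equation, found by Coolsaet \cite{co} for convex tiles. The proof in \cite{cly} runs through the possible vertices of low degree and solves about a hundred instances of this equation. The proofs in \cite{cl} and \cite{lw,lqwx2} run through Myerson's list \cite{my} of its rational solutions, and then make a second search for irrational angles. Moreover, kites are treated in \cite{sa,cly} through the classification of triangular tilings, and \cite{cly} obtains $E_\sq2$ from a result on pentagonal tilings.

We write Coolsaet's equation in the form of Napier's analogies:
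\[
\tan\tfrac{\alpha-\gamma}2\tan\tfrac\delta2=\tan\tfrac{\beta-\delta}2\tan\tfrac\gamma2 .
\]
For a convex tile, this shows that a vertex containing the largest angle twice has degree $3$ (Lemma \ref{order}). Apart from the earth map tilings, only five cases remain. In each case, weighted counting supplies the other vertices. Just two candidate tiles are rejected by numerical evaluation. We use no classification of triangular or pentagonal tilings, and we do not use Myerson's list. Beyond standard geometry and topology of the sphere, the only quoted result is Mann's list of vanishing sums of at most six roots of unity.

Several tools are borrowed, and are proved again where needed. Adjacent angle deduction comes from Wang and Yan \cite{wy}. Parity, fans, Lemma \ref{noaa}, and the use of rotations to reach non-convex tiles are as in \cite{cly}. Weighted counting extends the counting lemmas of \cite{cly}, in the spirit of Rao's convexity argument \cite{rao}. Lemma \ref{count}(3) is the irrational angle lemma of \cite{lqwx2,cl}, and \eqref{lune} appears in \cite{ua2,ac}. Our treatment of the vertex $\beta\gamma\delta$, Propositions \ref{gen3} and \ref{symm}, the determination of the tile of $RE_\sq1$, and the subcases with $\gamma^2\delta^2$ stay close to \cite{cly,lqwx1}. The grouping of four tiles around $\gamma^4$ is also found there.

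Section \ref{construction} constructs the tilings, and Section \ref{technique} collects the tools. Sections \ref{rk}, \ref{general} and \ref{almost} prove that there are no other tilings. We do not revisit the companion theorem of \cite{cly} on triangles, or the description of the moduli of the families.

\section{Construction}\label{construction}

Angles and arcs are measured in degrees. The tile is $ABCD$, with angles $\alpha,\beta,\gamma,\delta$ and $DA=AB=a$. With $a,b,c$ distinct, it is \emph{general}, a \emph{kite}, \emph{almost equilateral}, or a \emph{rhombus} when $(BC,CD)$ is $(b,c)$, $(b,b)$, $(a,b)$, or $(a,a)$. The number of tiles is $f$. A vertex is written as the product of its angles.

Two adjacent tiles are a \emph{mirror pair} if the reflection in their common side exchanges them, and a \emph{twisted pair} if the half turn about its midpoint does. Polygons around a vertex form a \emph{pinwheel} if they are rotations of one another about that vertex.

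Suppose spherical polygons, of total area equal to that of the sphere, are glued along equal sides into a closed connected surface, with angle sum $360$ at every vertex. The surface has constant curvature $1$, so it is the sphere. Thus a construction needs only a tile and a gluing pattern. Conversely, a polygon is fixed by the position of one labelled side and the side of it on which the polygon lies. So a chain of forced placements that follows a pattern reproduces that pattern, with no unexpected coincidences.

\subsection{Platonic Type}

Let $P_n$ be the regular tiling with $n$ faces. Joining face centres to edge midpoints gives $Q_\sq P_n$. Joining face centres to vertices and erasing the old edges gives $C_\sq P_n$. Dual solids give the same results, and $C_\sq P_8=Q_\sq P_4$.

To deform $Q_\sq P_6=Q_\sq P_8$, slide the three midpoints of one octant along its sides, keeping the threefold rotation, and extend by reflections. Turning a hemisphere of four octants of the undeformed tiling through $45$ gives $FQ_\sq P_8$. The tiling $FQ_\sq P_6$ is described below.

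\subsection{Earth Map Tilings and Modifications}

In $E_\sq1$, there are $p\ge3$ tiles around each of two poles, and the two rows meet along a closed zigzag of degree $3$ vertices. For examples, put $p$ equally spaced points on each of the two parallels at distance $a<90$ from the poles. Join each row to its pole, and join the rows by a periodic zigzag. The case $p=3$ is the deformed cube $P_6$.

\medskip\noindent{\bf Petals.}
Let $\theta+2\rho=360$ and $\bar\rho=360-\rho$. A \emph{petal} is a rhombus with corners $\theta,\rho$, or an equilateral octagon with corners $\theta,\rho,\bar\rho,\rho$, the sequence being repeated twice. If $p\theta=360$, put $p$ petals with $\theta$ at each pole. The other $\theta$ of each petal fills the gap between two corners $\rho$ of the opposite row. We call this the \emph{standard pattern}. For rhombi it is $E_\sq1$.

Four tiles with angles
\begin{equation}\label{e2}
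\alpha=180-\delta,\quad \beta=90+\tfrac12\delta,\quad \gamma=90,\quad \delta\le90
\end{equation}
around a vertex $\gamma^4$ form an octagonal petal, with $\theta=2\delta$, $\rho=\alpha$, $\bar\rho=2\beta$. The standard pattern is then $E_\sq2$. To obtain the tile, take the isosceles triangle $ABD$ with apex angle $\alpha$ and base angles $\phi\in(\frac12\delta,\delta)$. Erect on $BD$ the triangle with angles $\beta-\phi$, $\delta-\phi$. Its third angle tends to $90\mp\frac12\delta$ at the ends of the interval, so it equals $90$ for some $\phi$.

If $p=2q+1$, then $\rho=q\theta$. A \emph{half} consists of $q+1$ consecutive petals at one pole and the $q$ petals between them. It is an equilateral hexagon or decagon with angles alternately $\rho$ and $\bar\rho$, so two halves can be glued in $3$ or $5$ positions. Up to reflection, the non-standard positions give $FE_\sq1$ for rhombi, and $F_1E_\sq2$, $F_2E_\sq2$ for octagons.

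For $\delta=60$, a pinwheel of three octagons at a vertex $\rho^3$ is an equilateral $12$-gon with angles $120,120,240,240$ repeated. Two of these can be glued in two ways. One way is a deformed $Q_\sq P_6$, and the other is $FQ_\sq P_6$.

\medskip\noindent{\bf Zones.}
A \emph{zone} is an equilateral hexagon with corners $\theta,\mu,\bar\mu$ repeated twice, where $\bar\mu=360-\mu$. The corners $\theta$ are its \emph{tips}. Zones with the same $\mu$ can be \emph{stacked} along three consecutive sides to give a zone, and they close up to the sphere when the tips add up to $360$.

For an almost equilateral tile with $\alpha+\gamma+\delta=360$, the twisted pair along $b$ is a zone with tip $\beta$, and stacking gives $E_\sq1$. In the examples above, half of the zigzag edges can be given length $a$ when $60\le a<90$. For $p\ge4$ this produces every $\alpha\in(90,270)$.

Let $\mu=\alpha$ if $\alpha<180$, and $\mu=\gamma+\delta$ otherwise. If $\mu=s\beta$ with $s\ge2$, then a stack of $s$ zones has angles $\mu,\mu,\bar\mu$ repeated, so it can be replaced by its mirror image. Flipping one or more disjoint stacks in this way gives the almost equilateral $FE_\sq1$.

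Finally, let $f=6q+4\ge10$, $\delta=360/f$ and $\gamma=120-\frac13\delta$. Six triangles with angles $60,\gamma,\delta$ form an equilateral hexagon $K$, with angles alternately $\alpha=2\gamma$ and $\beta=2\delta$. Each long diagonal cuts $K$ into a mirror pair of tiles. Attach three stacks of $q$ zones around $K$ with threefold symmetry, each with a corner $\gamma+\delta$ at a corner $\alpha$ of $K$. What remains is a second copy of $K$. Cutting both copies gives $RE_\sq1$.

\subsection{Sporadic Tilings}\label{sporadic}

These tiles are almost equilateral. We label them so that $\alpha>\beta$, which in some rows differs from \cite{cly} by the exchange $(\alpha,\delta)\leftrightarrow(\beta,\gamma)$.
\[
\begin{array}{l|c|l}
 & \alpha,\ \beta,\ \gamma,\ \delta & \text{vertices}\\ \hline
S_{12\sq}1 & 120,\ 75.5,\ 142.2,\ 82.2 & \beta\gamma^2,\ \alpha\beta\delta^2,\ \alpha^3\\
S_{16\sq}1 & 90,\ 75.6,\ 142.2,\ 97.2 & \beta\gamma^2,\ \alpha\beta\delta^2,\ \alpha^4\\
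S_{16\sq}2 & 90,\ 78.0,\ 135,\ 102.0 & \alpha\gamma^2,\ \beta^2\delta^2,\ \alpha^4\\
S_{16\sq}3,\ FS_{16\sq}3 & 180,\ 90,\ 90,\ 45 & \alpha\gamma^2,\ \alpha\beta\delta^2,\ \beta^4\\
S_{16\sq}4 & 135,\ 90,\ 106.3,\ 73.7 & \alpha^2\beta,\ \beta^2\gamma\delta,\ \gamma^2\delta^2\\
S_{36\sq}5 & 140,\ 80,\ 100,\ 60 & \alpha^2\beta,\ \beta^2\gamma^2,\ \gamma^3\delta,\ \beta\gamma\delta^3,\ \delta^6\\
S_{36\sq}6 & 100,\ 60,\ 150,\ 70 & \beta\gamma^2,\ \gamma\delta^3,\ \alpha^3\beta,\ \alpha\beta^2\delta^2
\end{array}
\]
Decimals are rounded. The exact values are fixed by the vertices, together with
\begin{equation}\label{s1}
2\sin\tfrac\alpha2\sin(\tfrac\alpha2+\beta)+\cos(\tfrac\alpha2+\beta)=\cos\tfrac\alpha2
\end{equation}
in the first two rows, $2\cos\beta=\sqrt2-1$ in the third, and $\tan\delta=2+\sqrt2$ in the fifth. The tiles other than the fourth exist by Lemma \ref{exist}. In the patterns below, a tile is given by the list of its vertices $A,B,C,D$.

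\medskip\noindent{$S_{12\sq}1$ and $S_{16\sq}1$.}
When $\beta+2\gamma=360$, the tiles
\[
(U,P,Q,V),\quad (U',Q,P,V'),\quad (W,U,P,V'),\quad (W',U',Q,V)
\]
form an equilateral hexagon $H$, with corners $\alpha,2\delta,\alpha+\beta$ repeated. In the first two rows $H$ is a zone with tip $\alpha$. Stack three or four copies.

\medskip\noindent{$S_{16\sq}2$.} For $i$ mod $4$, take
\begin{gather*}
(N,P_i,C_i,P_{i-1}),\quad (C'_{i-1},P'_i,C_i,P_{i-1}),\\
(C_i,P_i,C'_i,P'_i),\quad (N',P'_{i+1},C'_i,P'_i).
\end{gather*}

\noindent{$S_{16\sq}3$ and $FS_{16\sq}3$.}
Turn the northern hemisphere of the octahedron through $45$. Cut each octant along the altitude from an equatorial corner, forming a pinwheel at each pole. The two relative senses of the pinwheels give the two tilings.

\medskip\noindent{$S_{16\sq}4$.} For $i$ mod $2$, the tiles
\[
(Q_i,P_i,V_i,V_{i+1}),\ (P_i,Q_i,C_i,D_i),\ (P_i,V_i,G_i,D_i),\ (Q_i,V_{i+1},G_{i+1},C_i)
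\]
form a hexagon with sides $b$ and corners $2\gamma,2\delta,\gamma+\delta$ repeated. Glue two copies so that $2\gamma$ meets $2\delta$.

\medskip\noindent{$S_{36\sq}5$.} For $i$ mod $3$, take
\begin{align*}
T_1&=(P_i,Q_i,G_{i+1},N), & T_2&=(Q_i,P_i,V_i,W_i),\\
T_3&=(P_i,V_i,G_i,N), & T_4&=(Q_i,W_i,\bar W_{i+1},G_{i+1}),\\
T_5&=(R_i,V_i,G_i,\bar W_i), & T_6&=(\bar R_i,R_i,V_i,W_i),
\end{align*}
and their images $\bar T_1,\dots,\bar T_6$ under $N\leftrightarrow\bar N$ and $X_i\leftrightarrow\bar X_{-i}$ for every letter $X$.

\medskip\noindent{$S_{36\sq}6$.}
Here $H$ has corners $100,140,160$ repeated, and the twisted pair $L$ along $b$ has corners $60,220,100$ repeated. With vertices listed in these orders, take
\begin{align*}
L_1&=(0,1,5,6,7,4), & H_1&=(0,1,5,8,9,2),\\
H_2&=(0,2,10,11,12,3), & H_3&=(0,3,13,14,15,4),\\
L_2&=(2,9,8,16,17,10), & L_3&=(3,12,11,18,19,13),\\
H_4&=(4,7,6,20,21,15), & H_5&=(10,17,16,22,18,11),\\
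H_6&=(13,19,18,22,23,14), & L_4&=(15,21,20,22,23,14),\\
H_7&=(5,6,20,22,16,8).
\end{align*}

\section{Technique}\label{technique}

\subsection{Notations and Conventions}

We write $n_\alpha,n_\beta,n_\gamma,n_\delta$ for the multiplicities of the angles at a vertex. The symbol $\alpha\beta\cdots$ denotes any vertex containing $\alpha$ and $\beta$, and its \emph{remainder} is $360-\alpha-\beta$. A statement such as $\alpha\cdots=\alpha^3$ says that every vertex containing $\alpha$ is $\alpha^3$.

By Euler's formula there are $f+2$ vertices, and the numbers $v_k$ of vertices of degree $k$ satisfy $v_3=8+\sum_{k\ge5}(k-4)v_k$. Hence $f\ge6$ and
\begin{equation}\label{sum}
\alpha+\beta+\gamma+\delta=360+\eps,\qquad \eps=720/f.
\end{equation}
In particular, no vertex contains all four angles.

Two adjacent sides of the tile are equal. Otherwise the lengths of the two pairs of opposite sides would alternate around each vertex, and $v_3=0$. So the tile is of one of the four kinds in Section \ref{construction}. Since it is simple, $a<180$.

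Counting sides $b$ and $c$ at a vertex gives \emph{parity}. For a general tile, $n_\beta\equiv n_\gamma\equiv n_\delta$ mod $2$. For an almost equilateral tile, $n_\gamma+n_\delta$ is even. A kite has $\beta=\delta$; we call both angles $\beta$, and their number at a vertex is even. We use \eqref{sum} and parity without comment.

\subsection{Counting}

Assign weights to $\alpha,\beta,\gamma,\delta$, listed in this order, with sum $s$. The weight of a vertex is the total weight of its corners. The vertex is \emph{light} if its weight is less than $s$.

\begin{lemma}\label{count}
\begin{enumerate}
\item If $s>0$, there is a light vertex. If $s=0$ and some vertex has non-zero weight, then both signs occur.
\item If an angle never appears twice at a vertex, then it misses exactly two vertices, and so appears at a vertex of degree $3$. At most one angle is $\ge180$.
\item If $(1,1,1,1)$ and the multiplicity vectors of three vertices are linearly independent, then all angles are rational.
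\item If $\alpha^3$ is the only vertex of degree $3$, then $f\ge24$. If $f=24$, then $\alpha\cdots=\alpha^3$ and all other vertices have degree $4$.
\end{enumerate}
\end{lemma}

\begin{proof}
Each angle occurs $f$ times at $f+2$ vertices, so the total weight is $fs$. This gives (1) and the first claim of (2). Two angles $\ge180$ would need $2f$ distinct vertices. In (3) the angles solve a non-singular rational linear system. For (4), use $f\ge3v_3$ and the formula for $v_3$.
\end{proof}

In an almost equilateral tiling, the $b$-edges at a vertex cut its corners into \emph{fans}. A fan begins and ends with $\gamma$ or $\delta$, and has only $\alpha,\beta$ in between. Since $\gamma$ and $\delta$ occur equally often, the tiling has as many $\gamma^2$-fans as $\delta^2$-fans. By parity at most $f$ vertices contain $\gamma$ or $\delta$, so some vertex has the form $\alpha^k\beta^l$.

\subsection{Geometry}

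\begin{lemma}\label{mirror}
If $BC\ne CD$ and $\beta=\delta$, then $\gamma=180$.
\end{lemma}

\begin{proof}
The reflection in the bisector of $\alpha$ exchanges the rays $BC$ and $DC$. If their great circles differ, they meet only on the mirror, and then $BC=CD$.
\end{proof}

In the rest of this subsection the tile is almost equilateral. \emph{Convex} means that all angles are less than $180$. Put
\[
u=\gamma-\tfrac12\alpha,\qquad w=\delta-\tfrac12\beta.
\]

\begin{lemma}\label{formula}
The differences $\alpha-\beta$ and $\gamma-\delta$ have the same sign. If they are non-zero, the angles determine the tile. Moreover,
\begin{equation}\label{sine}
\sin\tfrac\alpha2\sin w=\sin\tfrac\beta2\sin u .
\end{equation}
For angles less than $180$, this is equivalent to
\begin{equation}\label{napier}
\tan\tfrac{\alpha-\gamma}2\tan\tfrac\delta2=\tan\tfrac{\beta-\delta}2\tan\tfrac\gamma2 .
\end{equation}
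\end{lemma}

\begin{proof}
Carry a frame around the boundary, and lift its motion to the unit quaternions. A side $l$ contributes $E_l=e^{\mathbf jl/2}$, and a corner $\theta$ contributes $Z_\theta=s_\theta+\mathbf kc_\theta$, where $s_\theta=\sin\frac\theta2$ and $c_\theta=\cos\frac\theta2$. The total product is $-1$, because a simple closed curve is isotopic to a small circle. Hence
\begin{align*}
e^{\mathbf k\delta/2}E_be^{\mathbf k\gamma/2}&=E_aZ_\alpha E_aZ_\beta E_a\\
&=s_\alpha s_\beta E_{3a}-c_\alpha c_\beta E_a+\mathbf k(c_\alpha s_\beta E_a+s_\alpha c_\beta E_{-a}).
\end{align*}
Put $x,y=\frac12(\alpha\pm\beta)$, $X,Y=\frac12(\gamma\pm\delta)$ and $t=2s_\alpha s_\beta\cos a$. Comparing components gives
\begin{equation}\label{delambre}
\begin{aligned}
\cos\tfrac b2\,e^{iX}&=\cos\tfrac a2\,(t-\cos y+i\sin x),\\
\sin\tfrac b2\,e^{iY}&=\sin\tfrac a2\,(t-\cos x+i\sin y).
\end{aligned}
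\end{equation}
The second line shows that $y$ and $Y$ have the same sign. If $y\ne0$, it also determines $t$, hence $a$, hence the tile. Eliminating $t$ from the arguments of the two lines gives $\sin Y\sin(x-X)=\sin X\sin(y-Y)$. The addition formulas turn this into either \eqref{sine} or \eqref{napier}.
\end{proof}

\begin{lemma}[Order Lemma]\label{order}
A convex tile satisfies
\begin{equation}\label{lune}
\gamma+\delta<180+\beta .
\end{equation}
If also $\alpha>\beta$, then it is of one of two types.
\begin{itemize}
\item \emph{Short}: $\gamma$ is the largest angle, $\beta$ is the smallest, and $\beta+\gamma>\alpha+\delta$. A vertex $\gamma^2\cdots$ is $\alpha\gamma^2$ or $\beta\gamma^2$.
\item \emph{Long}: $\alpha$ is the largest angle, $\delta$ is the smallest, and $\alpha+\delta>\beta+\gamma$. A vertex $\alpha^2\cdots$ is $\alpha^3$ or $\alpha^2\beta$.
\end{itemize}
\end{lemma}

\begin{proof}
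If $\phi$ is the base angle of $ABD$, then $BCD$ has angles $\beta-\phi,\gamma,\delta-\phi$. The triangle inequality for its polar triangle is \eqref{lune}.

If $\alpha>\beta$, then $\tan\frac\gamma2>\tan\frac\delta2$, and $\beta\ne\delta$ by Lemma \ref{mirror}. So \eqref{napier} gives $\gamma-\alpha>\delta-\beta>0$ or $\alpha-\gamma>\beta-\delta>0$. In both cases the largest and smallest angles add up to more than $180$. A vertex containing the largest angle twice therefore has degree $3$, and parity gives the lists.
\end{proof}

At two of these vertices, \eqref{sine} has only three terms:
\begin{align}
\alpha\gamma^2&\colon\quad \sin w=2\sin\tfrac\beta2\cos\tfrac\alpha2=\sin\tfrac{\alpha+\beta}2-\sin\tfrac{\alpha-\beta}2,\label{acc}\\
\alpha^2\beta&\colon\quad \sin w+\sin(\alpha-\gamma)=\sin\gamma.\label{aab}
\end{align}
If both $\alpha\gamma^2$ and $\alpha\beta\delta^2$ are vertices, then \eqref{acc} becomes
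\begin{equation}\label{s3}
\sin\tfrac\alpha2\cos\beta=2\cos\tfrac\alpha2\sin\tfrac\beta2\,(1-\cos\tfrac\beta2).
\end{equation}
For $\beta=120,90,72$ this gives $\alpha=240,180,72$, and for $\beta<72$ it gives $\alpha<72$. We will also use the identity
\begin{equation}\label{triple}
\tan3x=\tan x\tan(60-x)\tan(60+x).
\end{equation}

\begin{lemma}\label{three}
Let $x,y\in(0,90]$ and $z\in(0,180)$ be rational, with $\sin x+\sin y=\sin z$. Then either $x+y=60$ and $z\in\{60+x,120-x\}$, or $\{x,y\}=\{18,30\}$ and $z\in\{54,126\}$.
\end{lemma}

\begin{proof}
Mann \cite{mann} (see also \cite[Table 1]{pr}) showed that a minimal vanishing sum of at most six roots of unity is, up to rotation, the sum of all $2$nd, all $3$rd or all $5$th roots, or the sum of the six roots with arguments $\pm60,\pm72,\pm144$.

The six roots with arguments $\pm(90+x),\pm(90+y),\pm(90-z)$ have sum zero. Their real parts show that no two cancel. If they form two equilateral triangles, then each triangle contains one of the last two roots, and $\{x,y\}=\{z-60,120-z\}$. Otherwise they form the exceptional sum. Its only mirror line must be the real axis, which gives the second alternative.
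\end{proof}

\begin{lemma}\label{exist}
Suppose four angles with sum greater than $360$ satisfy \eqref{sine} and
\[
0<\beta<\alpha<\beta+120,\quad \alpha+\beta<240,\quad u,w>0,\quad u+w<180 .
\]
Then they are the angles of a simple quadrilateral with $DA=AB=BC$.
\end{lemma}

\begin{proof}
Let $\theta_0=180-\frac12(\alpha+\beta)$. The hypotheses give $0<3\theta_0-180<u+w<180$. For $\theta_0<\theta<120$, take the triangle $OAB$ with angles $\theta,\frac12\alpha,\frac12\beta$. Reflect it in $OA$ and $OB$ to get $OAD$ and $OCB$. Add the triangle $OCD$, with angle $360-3\theta$ at $O$ and angles $u',w'$ at $C,D$. The union is a simple quadrilateral with angles $\alpha,\beta,\frac12\alpha+u',\frac12\beta+w'$.

At the ends of the interval, $u'+w'$ tends to $3\theta_0-180$ and $180$. So $u'+w'=u+w$ for some $\theta$. By the sine law, $u',w'$ satisfy \eqref{sine}. The sum and the ratio of the sines determine the two angles, so $u'=u$ and $w'=w$.
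\end{proof}

The inequalities hold for the six convex tiles in Section \ref{sporadic}. Equation \eqref{sine} is verified for each of them in Section \ref{almost}.

\subsection{Adjacent Angle Deduction}

We write $\theta^\lambda$ for the $a$-side of a corner $\theta$ that ends at the corner $\lambda$ of the same tile. If two such sides are glued, we say that they \emph{face} each other, and write $\theta^\lambda|\rho^\mu$. Then $\lambda^\theta|\mu^\rho$ occurs at the other end of the edge. Superscripts are omitted when they are forced or irrelevant. For an almost equilateral tile, the two ends of an $a$-edge either look alike or are one of the following:
\[
\begin{array}{lll}
\alpha^\beta|\alpha^\beta\leftrightarrow\beta^\alpha|\beta^\alpha,&
\alpha^\beta|\alpha^\delta\leftrightarrow\beta^\alpha|\delta,&
\alpha^\delta|\alpha^\delta\leftrightarrow\delta|\delta,\\
\alpha^\beta|\gamma\leftrightarrow\beta^\alpha|\beta^\gamma,&
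\alpha^\delta|\gamma\leftrightarrow\delta|\beta^\gamma,&
\gamma|\gamma\leftrightarrow\beta^\gamma|\beta^\gamma,\\
\alpha^\beta|\beta^\gamma\leftrightarrow\beta^\alpha|\gamma,&
\alpha^\delta|\beta^\gamma\leftrightarrow\delta|\gamma,&
\alpha^\beta|\delta\leftrightarrow\beta^\alpha|\alpha^\delta.
\end{array}
\]
For general and almost equilateral tiles, the three sides $\alpha^\beta$ at a vertex $\alpha^3$ cannot be paired with each other. So $\alpha^3$ forces $\beta^\alpha|\delta$ to occur.

\begin{lemma}\label{octant}
A general or almost equilateral tiling whose only vertices are $\alpha^3,\beta^2\delta^2,\gamma^4$ is $Q_\sq P_6$.
\end{lemma}

\begin{proof}
The two $\delta$ at $\beta^2\delta^2$ share their side $CD$. So $\delta|\delta$ does not occur, and each $\alpha^3$ is a pinwheel. Its three tiles form an octant with corners $\gamma$. Corners meet only corners, so the octants form the octahedron. The division points on common sides agree, so adjacent octants are mirror images.
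\end{proof}

\begin{lemma}\label{noaa}
Suppose an almost equilateral tiling has $\gamma>\delta$ and no vertex $\alpha^2\cdots$.
\begin{enumerate}
\item Every $\delta^2$-fan contains $\alpha$.
\item If $\alpha|\beta^\gamma$ or $\beta^\gamma|\beta^\gamma$ occurs at a vertex containing $\alpha$, then the vertex is $\alpha\beta^l$. In the first case, the other side of $\alpha$ faces $\beta^\alpha$.
\end{enumerate}
\end{lemma}

\begin{proof}
Neither $\beta^\alpha$ nor $\delta$ can face $\beta^\alpha$ or $\delta$. Leave a corner through one of these sides and go round the vertex. We pass only corners $\beta$, each entered through $\beta^\gamma$, until we reach $\alpha$ or $\gamma$. This gives (1). It also gives (2), since $\gamma>\delta$ rules out $\alpha\beta\gamma\cdots$.
\end{proof}

\section{Tiling by Rhombus or Kite}\label{rk}

\begin{lemma}\label{petal}
A side-to-side tiling by congruent petals, in which $\rho^2\cdots=\theta\rho^2$, is the standard pattern or a union of two halves.
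\end{lemma}

\begin{proof}
The possible vertices are $\theta\rho^2$, $\rho\bar\rho$, $\theta^p$, $\rho\theta^{q+1}$, $\bar\rho\theta^q$, where $\rho=q\theta$ in the last two. Half of all corners are $\rho$, so one of the last three occurs. If two adjacent corners are both different from $\rho$, their common side ends at $\rho^2\cdots$, and this forces a petal between them. Hence $\theta^p$ forces the standard pattern, and each of $\rho\theta^{q+1}$, $\bar\rho\theta^q$ forces a half.

The complement of a half has the same shape as a half. Each of its convex corners is filled by $\rho$ or by $\theta^q$. Suppose one is filled by $\theta^q$. The first half has a single $\rho$ at all but one of its convex corners, so an adjacent boundary vertex is $\rho^2\cdots$. The same forcing now places $2q$ petals of a second half, and the last petal fills the hole.

Otherwise every convex corner is a single $\rho$, and some boundary side leads from it to a $\theta$ at a reflex corner. The other boundary side there also ends at $\theta$, because $\bar\rho$ no longer fits. This reflex corner is therefore $\theta^{q+1}$, which forces a second half.
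\end{proof}

\begin{proposition}\label{rhombus}
A rhombus tiling is $P_6$, $Q_\sq P_4$, $C_\sq P_{12}$, $E_\sq1$ or $FE_\sq1$.
\end{proposition}

\begin{proof}
Let the two angles be $\alpha\le\beta$, so that $\alpha+\beta>180$. If they are equal, all vertices have degree $3$ and we get the cube. Otherwise, some vertex has $n_\beta\ge n_\alpha$, and it is $\alpha\beta^2$ or $\beta^3$. Lemma \ref{petal} handles $\alpha\beta^2$.

For $\beta^3$ we have $60<\alpha<120$, and exactly one of $\alpha^4,\alpha^5,\alpha^3\beta$ is the other vertex. In the first two cases the diagonals joining the corners $\alpha$ form $P_8$ or $P_{20}$, and we get $C_\sq P_8$ or $C_\sq P_{20}$. In the third case, call a tile \emph{central} if both its $\beta$ lie at $\beta^3$. At $\alpha^3\beta$, the middle $\alpha$ belongs to a central tile and the other two $\alpha$ do not. So of any two of the three tiles at $\beta^3$, exactly one is central. This is impossible.
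\end{proof}

\begin{lemma}\label{zigzag}
A general tiling with a vertex $\beta\gamma\delta$, or a kite tiling with a vertex $\beta^2\gamma$, is $E_\sq1$.
\end{lemma}

\begin{proof}
We claim that every vertex containing $\gamma$ and one of $\beta,\delta$ is of the given type. For a kite this is parity. For a general tile, an exception would be, say, $\beta^2\gamma^2\cdots$. Then $\delta\ge180$, so there are $f$ vertices with $n_\delta=1$. They are all $\beta\gamma\delta$ and use up every $\gamma$, a contradiction.

At such a vertex, both sides of the corner $\gamma$ therefore lead to vertices of the same type. They continue into a closed zigzag. On either side of it, consecutive tiles share an $a$-edge, so all these tiles share their vertex $A$.
\end{proof}

\begin{proposition}\label{kite}
A kite tiling is $E_\sq1$, some $Q_\sq P_n$, or $FQ_\sq P_8$.
\end{proposition}

\begin{proof}
A vertex containing both $\alpha$ and $\gamma$ contains $\beta^2$, and is too large. By Lemma \ref{zigzag} and the symmetry between $\alpha$ and $\gamma$, we may assume that $\alpha^3$ is a vertex and that $\alpha\beta^2,\beta^2\gamma$ are not. For the weights $(2,1,2,1)$, the only possible light vertex is $\beta^4$. So $\beta=90$, $\gamma>60$ and $\alpha\cdots=\alpha^3$. A vertex containing $\gamma$ is $\gamma^k$ or $\beta^2\gamma^2$, so $\gamma=120$, $90$ or $72$.

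The three tiles at each $\alpha^3$ form a regular triangle with angle $\gamma$. If these triangles meet side to side, we get $Q_\sq P_n$. Otherwise they are octants, and two corners meet the midpoint of a side. This offset repeats along the great circle through that side. Four octants then fill each hemisphere, and we get $FQ_\sq P_8$.
\end{proof}

\section{Tiling by General Quadrilateral}\label{general}

By Lemma \ref{zigzag}, we assume that $\beta\gamma\delta$ is not a vertex. Then $\gamma^2\cdots$ is a vertex by Lemma \ref{count}(2), and $\beta\ne\delta$ by Lemma \ref{mirror}. A vertex containing $\alpha$ has $n_\beta,n_\gamma,n_\delta$ even, and it cannot consist of $\alpha$ and $\gamma$ alone. The possible vertices of degree $3$ are $\alpha^3,\alpha\beta^2,\alpha\delta^2$, and the last two are symmetric.

\begin{proposition}\label{gen3}
If $\alpha^3$ is the only vertex of degree $3$, the tiling is $Q_\sq P_6$.
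\end{proposition}

\begin{proof}
Give weight $1$ to any two of $\beta,\gamma,\delta$, and weight $2$ to the other two angles. The light vertex shows that one of the chosen angles is $90$, or that their sum is $180$. Since $\beta\ne\delta$, either exactly two of $\beta,\gamma,\delta$ are $90$, or one is $90$ and the other two have sum $180$. Recall that $\beta\delta\cdots$ is a vertex and $f\ge24$.

In the first case we may take $\beta=\gamma=90$ and $60<\delta<90$. Then neither $\beta^2\delta^2\cdots$ nor $\beta\gamma\delta\cdots$ can be completed. In the second case $f=24$. By Lemma \ref{count}(4), we get $\beta\delta\cdots=\beta^2\delta^2$, so $\gamma=90$ and the vertices are $\alpha^3,\beta^2\delta^2,\gamma^4$. Apply Lemma \ref{octant}.
\end{proof}

\begin{proposition}\label{genabb}
If $\alpha\beta^2$ is a vertex, the tiling is $E_\sq2$, $F_1E_\sq2$, $F_2E_\sq2$ or $FQ_\sq P_6$.
\end{proposition}

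\begin{proof}
We have $\alpha+2\gamma+2\delta=360+2\eps$, so $\alpha\cdots$ is $\alpha\beta^2$ or $\alpha^k\delta^l$. Call a tile \emph{inner} if its $\alpha$ lies at $\alpha\beta^2$. Then its $\beta$ and its $\delta$ both face an $\alpha$. So it has mirror neighbours along both $b$ and $c$, and its $\gamma$ lies at a vertex $\gamma^3\cdots$. Also $\alpha\delta^2\cdots$ is a vertex, so $\delta<\beta$.

We first show that \eqref{e2} holds and that $\gamma\cdots=\gamma^4$.

\subsubsection*{Case. $\delta\ge90$}

The vertex $\alpha\delta^2\cdots$ is $\alpha^k\delta^2$ with $k\ge2$. So $\alpha+\delta\le180$, and $\alpha<2\gamma$. The remainders of $\beta^2$ and $\beta\gamma\delta$ are at most $\alpha<2\beta,2\gamma,2\delta$. Hence $\beta\cdots=\alpha\beta^2$, and two $\alpha$ can meet only as $\alpha^\delta|\alpha^\delta$. It follows that $\alpha^2\cdots=\alpha^2\delta^2$, and that $\delta|\delta$ occurs.

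Every $b$-edge now joins a mirror pair with exactly one inner tile. Since $4\gamma+2\delta>360$, we get $\gamma\cdots=\gamma^m$. So $\delta|\delta$ occurs at $\delta^4$, which gives $\alpha=\delta=90$ and $\gamma>45$. At $\alpha^2\delta^2$ both $\delta$ face $\alpha^\beta$, so both belong to inner tiles. Thus the $\frac12m$ inner tiles at $\gamma^m$ are paired along $c$-edges, and $m=4$.

\subsubsection*{Case. $\delta<90$}

The weights $(2,2,1,1)$ give a light vertex $\gamma^4$ or $\gamma^2\delta^2$. The latter would make $\gamma^3\cdots$ too large. So $\gamma=90$ and $\alpha+2\delta=180+2\eps$.

Suppose $\alpha+\delta\ne180$. The weights $(0,2,1,1)$ give a light vertex $\alpha^k$ or $\alpha^k\delta^2$ with $k\ge3$. Then $\alpha\le120\le\beta$ and $\delta>30$. Three consecutive $\alpha$ force $\beta|\beta$ or $\beta|\delta$, at a vertex without $\alpha$. This vertex can only be $\beta^2\delta^2$ or $\beta\gamma\delta^3$, so $2\delta=\alpha$ or $\alpha-\eps$. Hence $\alpha>90$, the light vertex is $\alpha^3$, and $\delta=60$ or $50$. The first value contradicts our supposition. The second allows no vertex $\alpha\delta^2\cdots$. This proves \eqref{e2}.

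A vertex $\gamma\cdots$ other than $\gamma^4$ would be $\gamma^2\delta^l$ or $\beta\gamma\delta^l$. Neither is possible for $\delta=60$. For $\delta\ne60$ we have $\alpha^2\cdots=\alpha^2\delta^2$, and such a vertex gives a tile $T$ with a twisted neighbour along $c$. There is no $\alpha$ at its vertex $D$, so its vertex $A$ is $\alpha^2\delta^2$, where $\alpha^\beta$ of $T$ faces $\delta$. Then its vertex $B$ is $\alpha\beta^2$, where $\beta$ of $T$ faces $\alpha^\delta$. So the mirror neighbour of $T$ along $b$ is inner. The vertex $C$ of $T$ is then $\gamma^3\delta\cdots$, which is too large.

\medskip

In both cases the vertices $\gamma^4$ group the tiles into octagonal petals. Lemma \ref{petal} applies unless $\delta=60$ and $\rho^3$ is a vertex. Such a vertex is a pinwheel, since $\bar\rho>180$. The complement of its three petals is a $12$-gon with three \emph{convex sides}, joining angles $120$, and three \emph{reflex sides}, joining angles $240$. The petal on a convex side has two possible positions, and in each it covers one of the two nearest reflex sides. No side is covered twice, so all three petals choose the same direction. The two results are $Q_\sq P_6$, which has no $\alpha\beta^2$, and $FQ_\sq P_6$.
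\end{proof}

\section{Tiling by Almost Equilateral Quadrilateral}\label{almost}

The $b$-edges pair up the tiles, so $f$ is even. Unless another side is named, mirror and twisted pairs are taken along $b$.

\begin{proposition}\label{symm}
The tile has $\alpha\ne\beta$ and $\gamma\ne\delta$.
\end{proposition}

\begin{proof}
Otherwise both equalities hold by Lemma \ref{formula}, and the tile is convex by Lemma \ref{count}(2). A vertex of degree $3$ gives $\alpha+2\gamma=360$ or $\alpha=120$. In the first case $\alpha=\eps$, and \eqref{lune} gives $f<8$. So $f=6$ and all angles are $120$, against Lemma \ref{mirror}. If only the second case holds, then $\gamma>60$ and $\gamma\ne120$. Writing $\alpha$ for $\beta$ and $\gamma$ for $\delta$, the vertex $\alpha^3$ forces a vertex $\alpha\gamma^2\cdots$, which cannot be completed.
\end{proof}

\subsection{The Vertex $\alpha\gamma\delta$}

\begin{proposition}\label{acd}
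If $\alpha\gamma\delta$ is a vertex, the tiling is $E_\sq1$, $FE_\sq1$ or $RE_\sq1$.
\end{proposition}

\begin{proof}
We have $\beta=\eps$. Erasing the $b$-edges gives a tiling by $\frac12f$ hexagons with the same vertices. The twisted pairs are zones with corners $\beta,\mu,\bar\mu$. No vertex has two corners $\bar\mu$, because either $\bar\mu>180$ or $\bar\mu=\alpha=180$.

Say that a corner \emph{points} along a side if that side ends at $\bar\mu$. Adjacent corners cannot both point along their common side. Each corner $\beta$ or $\mu$ of a zone points along exactly one side. So in a run of such corners, if one points forward then so do all later ones.

Two zones with adjacent tips pointing the same way are stacked. Indeed, their common side ends at a complete vertex $\mu\bar\mu$, and so does the next one.

\subsubsection*{Case. All pairs are twisted}

There are $f$ corners $\bar\mu$, so some vertex $N$ has none. All corners at $N$ point the same way. Suppose a zone $Z$ has $\mu$ at $N$, and let $V$ be its adjacent tip. The neighbour of $Z$ points along $NV$. So $V=\bar\mu\beta^s$ and $\mu=s\beta$. Here $s\ge2$, since $V$ has degree at least $3$ and $\alpha\ne\beta$.

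The $s$ tips at $V$ point the same way, so their zones form a stack. Viewed from $N$, this stack is a zone with tip $\mu$. Thus every corner at $N$ is the tip of a single zone or of a flipped stack, and these stack up to the whole sphere. We get $E_\sq1$ or $FE_\sq1$.

At most three stacks are flipped. Indeed, a flip requires $\alpha>\beta$, so $\delta<180$. Putting $X=180-\frac12\alpha$ in \eqref{delambre} gives $\sin\frac b2\sin\delta=-2\sin\frac a2\sin\frac\beta2\cos\alpha$, and hence $\mu>90$.

\subsubsection*{Case. There is a mirror pair}

Both $\gamma^2\cdots$ and $\delta^2\cdots$ are vertices. Suppose $\alpha<180$, so that the tile is convex and $\gamma+\delta>180$. If $\alpha<\beta$, then $\gamma<\delta$, and the remainder of $\delta^2$ is less than $\alpha,\beta,2\gamma$. So $\alpha>\beta$. The remainder of $\gamma^2$ is then less than $\alpha$ and $2\delta$, and $\gamma^2\cdots=\beta^k\gamma^2$. Both types in Lemma \ref{order} have $\beta+\gamma>180$ here, so $k=1$. But then $\alpha+\delta=\beta+\gamma$, against the same lemma.

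Hence $\alpha=\bar\mu\ge180$ and $\gamma>\delta$, and Lemma \ref{noaa} applies. The vertices containing $\alpha$ are of the forms $\alpha\gamma\delta$, $\alpha\beta^l$, $\alpha\beta^k\delta^2$.

Since $\alpha\delta^2$ is not a vertex, the mirror pair has a tile $ABCD$ whose $\delta$ does not face $\alpha$. So it faces $\beta^\gamma$ or $\gamma$. Accordingly $A$ is $\alpha\gamma\delta$ or $\alpha\beta^l$, and the side $\alpha^\beta$ of our tile faces $\delta$ or $\beta^\alpha$. In either case the neighbour along $AB$ has $\alpha$ at $B$. There is no $\alpha$ at $C=\gamma^2\cdots$, so the side $\beta^\gamma$ of our tile faces $\beta^\gamma$. Therefore $B=\alpha\beta^l$, and $C=\gamma^3\cdots$ has a $\gamma^2$-fan.

So there is also a $\delta^2$-fan, which is a vertex $\alpha\beta^k\delta^2$. Comparison with $\alpha\beta^l$ gives $2\delta\ge\beta$. By \eqref{sine} we get $2\gamma\ge\alpha$, that is, $3\gamma+\delta\ge360$. The vertex $C$ forces equality. Thus $\alpha=2\gamma$ and $\beta=2\delta$. With $q=l-1\ge1$ we have $\mu=(q+1)\beta$ and $f=6q+4$, and every mirror pair is the hexagon $K$.

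Return to the hexagon tiling, and name the corners of $K$ by their sizes $\alpha>180$ and $\beta$. A corner $\beta$ of $K$ points along both its sides. So its vertex contains an $\alpha$, and the other corners there are $q$ tips of zones, all pointing away from $K$. One of these zones is adjacent to $K$. It has $\mu$ at the next corner of $K$, so it covers two sides of $K$ and puts its $\alpha$ at the next corner $\beta$. There, all $q$ tips must lie on the far side, and they form a stack. Going round $K$ gives the three stacks of $RE_\sq1$. The remaining hole is a single hexagon, congruent to $K$.
\end{proof}

By symmetry, Proposition \ref{acd} also covers $\beta\gamma\delta$. From now on we assume that neither $\alpha\gamma\delta$ nor $\beta\gamma\delta$ is a vertex, and that
\[
\alpha>\beta,\qquad \gamma>\delta .
\]
Then $\alpha\beta\gamma\cdots$ is not a vertex. By Lemma \ref{count}(2), $\gamma^2\cdots$ is a vertex, and only $\alpha$ can be $\ge180$. Lemma \ref{order} leaves five cases. A short tile has the vertex $\alpha\gamma^2$ or $\beta\gamma^2$. Any other tile has no vertex $\alpha^2\cdots$, or is long and has the vertex $\alpha^3$ or $\alpha^2\beta$.

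\subsection{Short Tiles}

\begin{proposition}\label{sacc}
If the tile is short and $\alpha\gamma^2$ is a vertex, the tiling is $S_{16\sq}2$.
\end{proposition}

\begin{proof}
We have $\alpha<120$, and $0<w<90$ by \eqref{lune}. If $\beta\le60$, then \eqref{acc} gives $w\le90-\frac12\alpha$, and $\eps=\frac12\alpha+\frac32\beta+w-180\le0$. So all angles exceed $60$. If they were all rational, Lemma \ref{three} applied to \eqref{acc} would give $\beta=60$ or $\alpha=120$. So some angle is irrational.

The map $n\mapsto(2n_\alpha-n_\beta-n_\gamma,\ n_\beta-n_\delta)$ has kernel spanned by $(1,1,1,1)$ and the vertex $\alpha\gamma^2$. By Lemma \ref{count}(3), the images of all vertices are proportional. One image is $(2k-l,l)$, from a vertex $\alpha^k\beta^l$ of degree $4$ or $5$. Also, $\alpha^\delta|\gamma$ forces a vertex $\beta\delta\cdots$. Since $\alpha+2\beta+2\delta>360$, the possibilities are these:
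\[
\begin{array}{c|cccc}
\beta\delta\cdots&\beta^2\gamma\delta,\ \beta^3\delta^2&\beta\delta^4&\alpha\beta\delta^2&\beta^2\delta^2\\ \hline
\text{image}&(-3,1)&(-1,-3)&(1,-1)&(-2,0)\\
\alpha^k\beta^l&\text{none}&\alpha^2\beta^3&\beta^4,\ \beta^5&\alpha^4,\ \alpha^5
\end{array}
\]
The second column gives $\eps=0$. The third gives $\alpha=180$ or $\alpha=\beta$, by \eqref{s3}. In the fourth, $\alpha^5$ violates \eqref{lune}. So $\alpha=90$, $\gamma=135$, $f=16$, and \eqref{acc} reads $2\cos\beta=\sqrt2-1$. Every vertex has $n_\beta=n_\delta$, so the vertices are $\alpha^4,\alpha\gamma^2,\beta^2\delta^2$.

There is no $\delta|\delta$, so $\alpha^4$ is a pinwheel. All pairs are mirror pairs, which places four more tiles. In the notation of Section \ref{sporadic}, the third tile at $C_i$ has $\alpha$ there. It has $\beta$ at $P_i$, where two $\delta$ are already present. The mirror neighbours of these four tiles complete $S_{16\sq}2$.
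\end{proof}

\begin{proposition}\label{sbcc}
If the tile is short and $\beta\gamma^2$ is a vertex, the tiling is $S_{12\sq}1$, $S_{16\sq}1$ or $S_{36\sq}6$.
\end{proposition}

\begin{proof}
From $\gamma=180-\frac12\beta$ and \eqref{lune}, we get
\[
\beta<\delta<\tfrac32\beta,\qquad 2\alpha+\beta+2\delta>360,\qquad \alpha+2\beta>180 .
\]
By Lemma \ref{order}, the only other possible vertex of degree $3$ is $\alpha^3$. The remainder of $\alpha\gamma\delta$ is less than the smallest angle, so there is no $\alpha\gamma\cdots$. There is no $\gamma|\gamma$ either. Hence every $\beta^\gamma$ faces $\alpha$ or $\gamma$, and the possible vertices are
\begin{gather*}
\beta\gamma^2,\quad \gamma\delta^m,\quad \beta\gamma\delta^m,\quad \delta^m,\quad \alpha^2\delta^2,\\
\alpha\beta^l\delta^m\ (l\le2,\ m\ge2),\quad \alpha^k\beta^l\ (k\ge2).
\end{gather*}

The weights $(0,2,1,1)$ give a light vertex $\alpha^k$, $\alpha^k\beta$ or $\alpha^2\delta^2$. In the last case, $2\beta<2\delta<3\beta$ shows that a vertex $\alpha^k\beta^l$ must be $\alpha^3$, $\alpha^4$ or $\alpha^3\beta$. So there is always a vertex
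\[
V\in\{\alpha^3,\ \alpha^4,\ \alpha^5,\ \alpha^3\beta,\ \alpha^4\beta\},
\]
and $\alpha\le120$. The weights $(2,0,3,1)$ give a light vertex
\[
W\in\{\alpha\beta\delta^2,\ \alpha\beta^2\delta^2,\ \delta^4,\ \alpha^2\beta^2,\ \alpha^2\beta^3\}.
\]

The angles $(100,60,150,70)$ satisfy \eqref{napier}, by \eqref{triple} with $x=25$. Since \eqref{napier} determines $\alpha$ from the other angles,
\begin{equation}\label{hundred}
\beta=60\text{ and }\delta=70\quad\text{imply}\quad\alpha=100 .
\end{equation}
If $\alpha+\beta=180$, then $V=\alpha^3$, $\beta=60$ and $60<\delta<90$. The only listed vertex that can contain $\delta$ is then $\gamma\delta^3$, against \eqref{hundred}. So $\alpha+\beta\ne180$.

We also note what happens if $\beta\gamma\cdots=\beta\gamma^2$. The edges $\beta^\gamma|\gamma$ then join these vertices in pairs, and so group the mirror pairs into hexagons $H$.

\subsubsection*{Case. $\gamma\delta^m$ is not a vertex}

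There is no $\gamma|\delta$, hence no $\alpha^\delta|\beta^\gamma$. So $n_\beta\le n_\alpha$ at vertices without $\gamma$, and $W$ is $\delta^4$ or $\alpha\beta\delta^2$.

If $W=\delta^4$, then $\beta>60$. For the weights $(1,-2,1,0)$, the vertex $V$ is positive, and the only possible negative vertex is $\alpha^3\beta^2$. This is incompatible with each $V$.

So $W=\alpha\beta\delta^2$. Then $\alpha+4\beta>360$, so vertices containing $\alpha$ or $\gamma$ have degree at most $4$. Also $\delta>60$ and $\delta\ne90$. Hence $\beta\gamma^2$ and $\alpha\beta\delta^2$ contain every $\gamma$ and $\delta$. Each occurs $\frac12f$ times, and together they use every $\beta$. The remaining vertex is $\alpha^3$ or $\alpha^4$.

Equation \eqref{sine} becomes \eqref{s1}, whose left side decreases on the relevant range $90<\frac12\alpha+\beta<180$. So the tile is unique. The tiles form zones $H$. The side between two adjacent tips must end at $\alpha\beta\delta^2$, so the zones are stacked. We get $S_{12\sq}1$ or $S_{16\sq}1$.

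\subsubsection*{Case. $\gamma\delta^m$ is a vertex}

If $m\ge5$, then $\beta<\delta<40$, against $2\alpha+\beta+2\delta>360$. So $m=3$, $\delta=60+\frac16\beta$ and $45<\beta<\delta<72$. Then $\delta^4$ and $\alpha\beta\delta^2$ are too small.

If $W=\alpha^2\beta^3$, then $V$ is $\alpha^4$ or $\alpha^3\beta$. The first contradicts \eqref{hundred}. The second gives the angles $\frac{120}7(6,3,9,4)$, for which the sides of \eqref{napier} are about $-0.33$ and $-0.66$.

So $W=\alpha\beta^2\delta^2$, and $\alpha=240-\frac73\beta$. As $\beta$ grows, $\gamma-\alpha$ and $\delta$ increase, while $\delta-\beta$ and $\gamma$ decrease. So $\beta=60$ is the only solution of \eqref{napier}. Then $f=36$, and the vertices are $\beta\gamma^2,\gamma\delta^3,\alpha^3\beta,\alpha\beta^2\delta^2$. Counting the four angles shows that they occur $14,8,10,6$ times. So the tiles form seven hexagons $H$ and four twisted pairs $L$.

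Name the corners of the hexagons by size. The possible vertices are
\begin{gather*}
220+140,\qquad 160+140+60,\qquad 140+100+60+60,\\
160+100+100,\qquad 100+100+100+60 .
\end{gather*}
A side ending at $220$ must face one ending at $140$, which excludes the third type. A side ending at $140$ must therefore face one ending at $220$, $160$ or $60$. So the fourth type contains a corner of an $L$; otherwise three of its sides would end at $140$, only two at $160$, and none at $220$ or $60$. The fourth type occurs $14-6=8$ times, and so uses all eight corners $100$ of the $L$, one at a time.

Hence there is a vertex of the fifth type with one $L$ and three $H$. The rules on sides arrange them as $L_1,H_1,H_2,H_3$ in Section \ref{sporadic}. Matching sides that end at $220$ and $140$ now forces $L_2,L_3$ at the vertices $2,3$, then $H_4,H_5,H_6$ at $4,10,13$, and then $L_4$ at $15$. The remaining hole is $H_7$. We get $S_{36\sq}6$.
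\end{proof}

\subsection{Long and Non-convex Tiles}

\begin{proposition}\label{lnoaa}
If the tile is not short and $\alpha^2\cdots$ is not a vertex, the tiling is $S_{16\sq}3$ or $FS_{16\sq}3$.
\end{proposition}

\begin{proof}
By Lemma \ref{count}(2), one of $\alpha\beta^2,\alpha\gamma^2,\alpha\delta^2$ is a vertex, and exactly two vertices, the \emph{poles}, have no $\alpha$. By Lemma \ref{noaa}, a vertex has at most one $\delta^2$-fan, and a pole has none.

Suppose $\alpha\gamma^2$ is not a vertex. Then $\alpha+2\gamma+2\delta>360$, so $\alpha\gamma\cdots=\alpha\gamma\delta^3$, with $\alpha$ inside the $\delta^2$-fan. So neither $\alpha|\gamma$ nor $\alpha|\alpha$ occurs. Thus $\beta$ never faces $\delta$, and faces $\beta$ only as $\beta^\gamma|\beta^\gamma$. Hence $\alpha\beta\cdots=\alpha\beta^2$, and $\alpha|\beta^\gamma$ does not occur. This excludes $\gamma|\delta$, and with it $\alpha\gamma\delta^3$. The $f$ vertices containing $\alpha$ are then $\alpha\beta^2$ or $\alpha\delta^2$, and both kinds are needed. So $\beta=\delta$, against Lemma \ref{mirror}.

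Therefore $\alpha\gamma^2$ is a vertex, and $\alpha+2\beta+2\delta>360$. We have $\beta>\delta$, by Lemma \ref{order} if $\alpha<180$ and by \eqref{acc} otherwise. The other possible vertices containing $\alpha$ are $\alpha\gamma\delta^3$, $\alpha\beta\delta^2$ and $\alpha\beta^l$. By Lemma \ref{noaa}, any $\gamma|\delta$ forces a vertex $\alpha\beta^l$.

If $\alpha\gamma\delta^3$ is a vertex, then $\gamma=3\delta$ and $\beta=2\delta+\eps$. The forced vertex $\alpha\beta^l$ has $l=2$, so $\delta=\eps$. Then \eqref{acc} reads $\sin\frac12\eps+\sin\frac32\eps=\sin\frac92\eps$, where $\eps<40$ because $\alpha>\beta$. Lemma \ref{three} excludes this.

So the $\delta^2$-fans are the vertices $\alpha\beta\delta^2$. Each of these contains $\beta^\gamma|\delta$, and $\alpha^\delta|\gamma$ occurs only at $\alpha\gamma^2$. Therefore
\[
\#\alpha\gamma^2\le\#(\gamma^2\text{-fans})=\#\alpha\beta\delta^2\le\#(\beta^\gamma|\delta)=\#\alpha\gamma^2 .
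\]
Equality shows that the poles have no $\gamma^2$-fan and no $\beta|\delta$. So each pole is $\beta^k$ or $\gamma^m\delta^m$. The latter forces $\alpha\beta^l$, and comparison with $\alpha\beta\delta^2$ gives $\beta=2\delta$. By \eqref{acc} the angles are then $(180,90,90,45)$, for which $\gamma^m\delta^m$ is impossible. Hence the poles are $\beta^k$, and $\alpha\gamma^2$ and $\alpha\beta\delta^2$ each occur $\frac12f$ times. Since $\alpha>120$ and $\delta>0$, equation \eqref{s3} gives $k=4$ and the angles $(180,90,90,45)$.

All pairs are mirror pairs, and each is an octant cut by an altitude. Four octants fill the hemisphere around each pole. Since there is no $\alpha^2\cdots$, they form a pinwheel, and the corners of one hemisphere meet the side midpoints of the other. These are the two stated tilings.
\end{proof}

\begin{proposition}\label{laaa}
If the tile is long and $\alpha^3$ is a vertex, the tiling is $Q_\sq P_6$.
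\end{proposition}

\begin{proof}
By Lemma \ref{order}, the angles $\beta,\gamma,\delta$ lie strictly between $60$ and $120$. By Lemma \ref{count}(4), their sum is at most $270$, so $\delta<90$. The other possible vertices containing $\alpha$ are $\alpha\beta^3$ and $\alpha\beta\delta^2$. As there is no $\alpha\gamma\cdots$, each $\beta^\gamma$ faces $\alpha$, $\gamma$ or $\beta^\gamma$. So $n_\beta$ is even at vertices without $\alpha,\gamma$. The remainder of $\beta\gamma\delta$ is less than $120$. Thus the possible vertices without $\alpha$ are
\[
\beta^4,\quad \beta^2\gamma^2,\quad \beta^2\gamma\delta,\quad \beta^2\delta^2,\quad \gamma^4,\quad \gamma^3\delta,\quad \gamma^2\delta^2 .
\]
The weights $(2,2,1,1)$ show that one of the last three occurs.

Suppose it is $\gamma^2\delta^2$. Then no vertex has $n_\gamma>n_\delta$, so $n_\gamma=n_\delta$ everywhere. Hence $\beta^\alpha|\delta$ occurs at $\beta^2\gamma\delta$. So $\beta=90$, and there is no $\alpha\beta\cdots$. But that vertex continues with $\beta^\gamma|\beta^\gamma$ and $\beta^\alpha|\gamma$, which forces $\alpha\beta\cdots$.

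So $\gamma^4$ or $\gamma^3\delta$ occurs, and some vertex has $n_\delta>n_\gamma$. Thus exactly one of $\alpha\beta\delta^2$, $\beta^2\delta^2$ occurs. In both cases $\beta>80$, which excludes $\alpha\beta^3$.

At $\alpha\beta\delta^2$, the side $\beta^\gamma$ faces $\alpha$. If this vertex occurs, then $\alpha^\delta|\beta^\alpha$ occurs nowhere, and so neither does $\alpha^\beta|\delta$. The vertex therefore always contains $\alpha^\beta|\beta^\gamma$. It follows that $\gamma|\delta$ does not occur and $\beta|\gamma$ does. So $\gamma=90$, and $\beta^2\gamma^2$ or $\beta^2\gamma\delta$ is a vertex. This gives $(\beta,\delta)=(90,75)$ or $(100,70)$. The sides of \eqref{napier} are about $0.21$ and $0.13$ in the first case, and are $\tan15\tan35$ and $\tan15$ in the second.

Hence $\beta^2\delta^2$ occurs. There is no $\alpha\beta\cdots$, so there is no $\gamma|\delta$. The vertices are $\alpha^3,\beta^2\delta^2,\gamma^4$, and Lemma \ref{octant} applies.
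\end{proof}

\begin{proposition}\label{laab}
If the tile is long and $\alpha^2\beta$ is a vertex, the tiling is $S_{16\sq}4$ or $S_{36\sq}5$.
\end{proposition}

\begin{proof}
We have $\alpha>120$ and $\beta+2\gamma+2\delta=360+2\eps$. From $\alpha+\delta>180$ we get $\beta<2\delta$, so $0<w<60$ and $\alpha\gamma\cdots=\alpha\gamma^2$. At $\alpha^2\beta$ the side $\beta^\gamma$ faces $\alpha$. So there is a vertex $U=\beta^l\gamma^m\delta^n$ with $m\ge1$ and $l+n\ge1$. The weights $(2,2,1,1)$ give a light vertex $\alpha\gamma^2$ or $\gamma^j\delta^{4-j}$.

Suppose $\alpha\gamma^2$ or $\gamma^4$ is a vertex, so that $90\le\gamma<120$. If all angles were rational, then \eqref{aab} and Lemma \ref{three} would give $2\gamma=60+\alpha$ and $w+\alpha-\gamma=60$. This means $\eps=0$ for $\alpha\gamma^2$, and $\alpha=120$ for $\gamma^4$. So some angle is irrational, and Lemma \ref{count}(3) restricts $U$. For $\gamma^4$ it gives $n=2l$, so $U$ contains $\beta\gamma^2\delta^2$, which is too large. For $\alpha\gamma^2$ it gives $3n=4l+m$. Then $n>l$, and the angle sum of $U$ is $360(n-l)+n\eps$, again too large.

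So there is no $\alpha\gamma\cdots$, and either $\gamma+\delta\ge180$ or $\gamma^3\delta$ is a vertex. We show that in both cases there is no $\alpha\delta\cdots$.

If $\gamma+\delta\ge180$, then $\gamma^2\cdots=\gamma^2\delta^2$. Hence $n_\gamma=n_\delta$ everywhere, and there is no $\alpha\delta\cdots$.

Let $\gamma^3\delta$ be a vertex. For fixed $\gamma,\delta$, the two sides of \eqref{napier} vary in opposite directions with $\beta$. By \eqref{triple} with $x=\frac16\delta$, the solution is $\beta=\frac43\delta$. Therefore
\begin{equation}\label{line}
(\alpha,\beta,\gamma,\delta)=(150-\tfrac12\eps,\ 60+\eps,\ 105-\tfrac14\eps,\ 45+\tfrac34\eps).
\end{equation}
A vertex $\alpha\delta\cdots$ would be $\alpha\delta^4$ with $\eps=12$, or $\alpha\beta\delta^2$ with $\eps=30$. Then $\alpha,\beta,\delta$ are multiples of $18$ or of $22.5$, which forces $3\mid n_\gamma$ and $\gamma\cdots=\gamma^3\delta$.
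\begin{itemize}
\item For $\eps=12$, there is no $\beta|\gamma$, so $\beta^\gamma$ faces $\alpha^\delta$ at every $\alpha^2\beta$. This excludes $\alpha^\delta|\alpha^\delta$, hence $\delta|\delta$, hence $\alpha\delta^4$.
\item For $\eps=30$, we have $f=24$. The eight vertices $\gamma^3\delta$ give eight pairs $\beta^\gamma|\beta^\gamma$, all at vertices without $\alpha$. The other eight $\beta$ accompany at most sixteen $\alpha$, but every vertex containing $\alpha$ contains $\beta$.
\end{itemize}

Thus $\beta^\alpha$ faces $\alpha^\beta$ at every $\alpha^2\beta$. This excludes $\alpha^\beta|\alpha^\beta$, and so $\beta^\alpha$ never faces $\beta$. No three $\beta$ are consecutive, and $\alpha\cdots=\alpha^2\beta$. The weights $(2,0,1,1)$ now give a light vertex $\beta^2\gamma^2$, $\beta^2\gamma\delta$ or $\beta^2\delta^2$.

With $\gamma^2\delta^2$, this vertex is $\beta^2\gamma\delta$. So $\beta=90$, $f=16$, and \eqref{aab} reads $\tan\delta=2+\sqrt2$. With \eqref{line}, the three vertices give $f=36$, $20$, $\frac{84}5$. For $f=20$ the angles are $(132,96,96,72)$, and no vertex has $n_\delta>n_\gamma$, which is impossible. So the angles and vertices are those of $S_{16\sq}4$ or $S_{36\sq}5$. It remains to identify the tilings.

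The edges $\alpha^\beta|\beta^\alpha$ join the vertices $\alpha^2\beta$ in pairs. This divides the tiles into \emph{blocks} of four: two \emph{inner} tiles along such an edge, and a \emph{cap} with its $\alpha$ at each end. A cap has type I if its $\beta$ faces an inner $\gamma$; its $\delta$ then lies in a fan $\delta\delta$. It has type II if its $\beta$ faces an inner $\delta$; its $\delta$ then lies in a fan $\gamma\delta$. The only free $a$-sides of a block are the sides $BC$ of its caps, so the caps are paired along these. A mirror pair of caps gives fans $\gamma\gamma$ and $x\beta\beta y$. A twisted pair gives fans $x\beta\gamma$ and $y\beta\gamma$. Here $x,y$ are $\gamma$ for type I and $\delta$ for type II.

\subsubsection*{Case. $f=16$}

The only fan containing $\beta$ is the whole vertex $\gamma\beta\beta\delta$. Its $b$-edge joins a twisted pair of inner tiles. The other end of that edge is not $\gamma^2\delta^2$, since its fans would be $\delta\delta$ and $\gamma\delta$. So it is again $\beta^2\gamma\delta$. This fixes all caps of the two blocks, which form the hexagon of eight tiles in Section \ref{sporadic}. The other eight tiles form a second such hexagon, and $\gamma\gamma$ must meet $\delta\delta$. We get $S_{16\sq}4$.

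\subsubsection*{Case. $f=36$}

The only fans containing $\beta$ are $\gamma\beta\beta\gamma$ and $\gamma\beta\delta$. So the nine pairs of caps are mirror pairs of type I or twisted pairs of type II. The fans $\gamma\gamma$ and $\gamma\delta$ occur only together, at $\gamma^3\delta$. Hence there are six pairs of type I and three of type II. Only six of the twelve fans $\delta\delta$ are needed at $\beta\gamma\delta^3$, so there is a vertex $N=\delta^6$.

Three caps and three inner tiles meet at $N$. No $b$-edge there joins two caps, because no vertex has two fans $\gamma\gamma$. So each joins a cap to an inner tile, and ends at $\gamma^3\delta$. Therefore the three blocks at $N$ form a pinwheel, and their far caps have type II. These are the tiles $T_1,\dots,T_4$ of Section \ref{sporadic}.

The mirror cap $T_5$ of $T_3$ places the inner tiles $T_6,\bar T_6$. The vertex $W_i$ has a fan $\gamma\beta\delta$, so its other fan is $\delta\delta$, which places $\bar T_5$. The mirror cap $\bar T_3$ of $\bar T_5$ places $\bar T_1,\bar T_2$. Finally, $\bar W_i=\beta\gamma\delta^3$ places $\bar T_4$. We get $S_{36\sq}5$.
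\end{proof}

Sections \ref{rk}, \ref{general} and \ref{almost} cover the four kinds of tile, and Section \ref{construction} constructs every tiling in the list. This proves the theorem.

\begin{thebibliography}{99}

\bibitem{ac}
Y.~Akama, N.~Van Cleemput. Spherical tilings by congruent quadrangles: forbidden cases and substructures. {\em Ars Math. Contemp.}, 8:297--318, 2015.

\bibitem{cl}
H.~M.~Cheung, H.~P.~Luk. Rational angles and tilings of the sphere by congruent quadrilaterals. arXiv:2204.02748, 2022.

\bibitem{cly}
H.~M.~Cheung, H.~P.~Luk, M.~Yan. Tilings of the sphere by congruent quadrilaterals or triangles. arXiv:2204.02736, 2022.

\bibitem{co}
K.~Coolsaet. Spherical quadrangles with three equal sides and rational angles. {\em Ars Math. Contemp.}, 12:415--424, 2017.

\bibitem{gsy}
H.~H.~Gao, N.~Shi, M.~Yan. Spherical tiling by $12$ congruent pentagons. {\em J. Combin. Theory Ser. A}, 120:744--776, 2013.

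\bibitem{lqwx1}
Y.~Liao, P.~Qian, E.~Wang, Y.~Xu. Tilings of the sphere by congruent quadrilaterals I: edge combination $a^2bc$. arXiv:2110.10087, 2021.

\bibitem{lw}
Y.~Liao, E.~Wang. Tilings of the sphere by congruent quadrilaterals II: edge combination $a^3b$ with rational angles. {\em Nagoya Math. J.}, 253, 2024. doi:10.1017/nmj.2023.20.

\bibitem{lqwx2}
Y.~Liao, P.~Qian, E.~Wang, Y.~Xu. Tilings of the sphere by congruent quadrilaterals III: edge combination $a^3b$ with general angles. arXiv:2206.15342, 2022.

\bibitem{mann}
H.~B.~Mann. On linear relations between roots of unity. {\em Mathematika}, 12:107--117, 1965.

\bibitem{my}
G.~Myerson. Rational products of sines of rational angles. {\em Aequationes Math.}, 45:70--82, 1993.

\bibitem{pr}
B.~Poonen, M.~Rubinstein. The number of intersection points made by the diagonals of a regular polygon. {\em SIAM J. Discrete Math.}, 11:135--156, 1998. arXiv:math/9508209.

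\bibitem{rao}
M.~Rao. Exhaustive search of convex pentagons which tile the plane. arXiv:1708.00274, 2017.

\bibitem{sa}
Y.~Sakano, Y.~Akama. Anisohedral spherical triangles and classification of spherical tilings by congruent kites, darts and rhombi. {\em Hiroshima Math. J.}, 45:309--339, 2015.

\bibitem{so}
D.~M.~Y.~Sommerville. Division of space by congruent triangles and tetrahedra. {\em Proc. Roy. Soc. Edinburgh}, 43:85--116, 1923.

\bibitem{ua}
Y.~Ueno, Y.~Agaoka. Classification of tilings of the 2-dimensional sphere by congruent triangles. {\em Hiroshima Math. J.}, 32:463--540, 2002.

\bibitem{ua2}
Y.~Ueno, Y.~Agaoka. Examples of spherical tilings by congruent quadrangles. {\em Mem. Fac. Integrated Arts and Sci., Hiroshima Univ., Ser. IV}, 27:135--144, 2001.

\bibitem{wy}
E.~Wang, M.~Yan. Tilings of the sphere by congruent pentagons I: edge combinations $a^2b^2c$ and $a^3bc$. {\em Adv. Math.}, 394:107866, 2022.

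\end{thebibliography}
\end{document}
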